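\documentclass[leqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short construction of non-minimal graphs for conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Romney's theorems that the graph of a continuous function can have conformal dimension $1$ in spite of having large Hausdorff dimension and many large level sets. A single function proves both theorems. The quasisymmetric map comes from a product formula in ternary digits. The function reads off a sparse set of digits of its argument on a compact set, and is extended to the interval by Baire category. The same construction yields graphs of any prescribed dimension in $(1,2)$.
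\end{abstract}

\maketitle

\section{Introduction}

Pansu's \textit{conformal dimension} \cite{Pan} measures how far quasisymmetric maps can lower the Hausdorff dimension of a metric space: it is the infimum of the Hausdorff dimensions of all quasisymmetric images. A space whose dimension cannot be lowered at all is called \textit{minimal}. We refer to \cite{MT} for background.

Minimality is usually proved by finding a rich family of curves in the space, as in the work of Tyson \cite{Tys}, or of curve-like sets, as in that of Hakobyan \cite{Hak}. By the second method, Binder--Hakobyan--Li \cite{BHL} showed that the Brownian graph is almost surely minimal. They conjectured that the graph $\Gamma(f)$ of a continuous function is minimal whenever the level sets $f^{-1}(a)$ have dimension $\dim_H\Gamma(f)-1$ for a set of heights $a$ of positive measure. Romney \cite[Theorem 1.1]{Rom24} disproved this, with counterexamples of dimension greater than any given $\alpha\in(1,2)$ that have quasisymmetric images of dimension $1$. By gluing these he obtained a graph of dimension $2$ with such an image \cite[Theorem 1.2]{Rom24}.

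Our purpose is to give a simpler proof of the following statement, which contains both of Romney's theorems.

\begin{thm}\label{thm:main}
There is a continuous function $f\colon[0,1]\to[0,1]$ such that
\begin{itemize}
\item[(i)] $\dim_H\Gamma(f)=2$;
\item[(ii)] $\dim_H f^{-1}(a)=1$ for all $a$ in a set of positive Lebesgue measure;
\item[(iii)] some quasisymmetric map takes $\Gamma(f)$ onto a metric space of Hausdorff dimension $1$.
\end{itemize}
\end{thm}

Romney's graphs of dimension less than $2$ have dimension $D=2-1/n$, and many of their level sets have positive Hausdorff measure $\cH^{D-1}$. Changing one sequence in our construction gives this for every $D$.

\begin{thm}\label{thm:D}
For each $D\in(1,2)$ there is a continuous function $f\colon[0,1]\to[0,1]$ satisfying (iii) such that $0<\cH^D(\Gamma(f))<\infty$, and $0<\cH^{D-1}(f^{-1}(a))<\infty$ for all $a$ in a set of positive Lebesgue measure.
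\end{thm}

Here a homeomorphism $g\colon X\to Y$ of metric spaces is called \textit{quasisymmetric} when, for some homeomorphism $\eta$ of $[0,\infty)$, all triples of distinct points satisfy
\[
\frac{d_Y(g(z),g(z'))}{d_Y(g(z),g(z''))}\le\eta\left(\frac{d_X(z,z')}{d_X(z,z'')}\right).
\]
Our map is a change of metric on the square $Q_0=[0,1]^2$. Let $L$ be the \textit{triadic grid}, the set of points of $Q_0$ with at least one coordinate of the form $j3^{-n}$, where $j,n$ are integers. A subscript $d$ means that a quantity is computed in the metric $d$.

\begin{thm}\label{thm:qs}
There is a metric $d$ on $Q_0$ such that the identity $Q_0\to(Q_0,d)$ is quasisymmetric and
\begin{itemize}
\item[(1)] $\cH^1_d(E)=0$ for some Borel set $E\subset Q_0$ of full Lebesgue measure;
\item[(2)] the grid $L$ has $\sigma$-finite $\cH^1_d$-measure.
\end{itemize}
\end{thm}

Metrics with property (1) were first found by Romney \cite{Rom19}, following Tukia's example on the line \cite{Tuk}. Qiu and Wang \cite{QW} have recently extended this to all locally finite measures on doubling spaces. We use none of these results: Section \ref{sec:metric} proves Theorem \ref{thm:qs} directly.

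From \cite{Rom24} we keep the plan of placing the large part of the graph inside $E$ and making the remainder one-dimensional. There, the metric of \cite{Rom19}, which is a limit of length metrics, and a Bedford--McMullen carpet are modified by a common stopping rule. A random walk estimate and a counting argument then show that enough of the carpet and of its level sets survives. Here the function is built using only (1) and (2). In Section \ref{sec:function}, Fubini's theorem puts a compact piece of a graph with large level sets inside $E$, and Baire's theorem completes it to a graph over $[0,1]$ within any $G_\delta$ set containing $L$. No stopping rule, carpet, barrier estimate or gluing is needed. Section \ref{sec:proof} draws the conclusions.

\begin{rem}
Several ingredients have earlier sources. The measure $\mu$ below is the classical ternary doubling measure going back to Kahane \cite{Kah}. Metrics defined by chains of weighted cells were developed by Kameyama \cite{Kam} and Kigami \cite{Kig}. The closest to ours are those of Gu--Qiu--Ruan \cite{GQR} on the Sierpi\'nski carpet, with weight $a$ on corner cells and $b$ on side cells. We take $2a+b=1$ and restore the central cell with weight $b$; the weight can then be written as a maximum, and the lower bound for distances follows by projecting to an axis. The law of large numbers is used as in \cite{Rom19}, and sets defined by digit restrictions are standard \cite[Chapter 1]{BP}. Proposition \ref{prop:ext} is a variant of the fact that a typical continuous function has a graph of dimension $1$ \cite{MW}, and even a graph contained in a sparse grid \cite{Zin}.
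\end{rem}

\section{Constructing the metric}\label{sec:metric}

An \textit{interval of level $n\ge0$} is an interval $[j3^{-n},(j+1)3^{-n}]\subset[0,1]$. It is labeled by the first $n$ ternary digits of its interior points. A \textit{square of level $n$} is a product of two such intervals, and all squares below are of this kind. Set
\[
\eps=10^{-3},\qquad p_0=p_2=\eps,\qquad p_1=1-2\eps.
\]
Let $\mu$ be the law of a number in $[0,1]$ whose ternary digits are independent with distribution $(p_0,p_1,p_2)$. If $I$ and $J$ have labels $i_1\dots i_n$ and $j_1\dots j_n$, then $\mu(I)=\prod_k p_{i_k}$, and we define the \textit{weight} of the square $I\times J$ by
\[
w(I\times J)=\prod_{k=1}^n\max\{p_{i_k},p_{j_k}\}.
\]
So on subdividing a square into nine, the weight is multiplied by $\eps$ in the four corners and by $1-2\eps$ elsewhere. The weights have three properties.
\begin{itemize}
\item[(W1)] If $Q'\subset Q$ are squares whose levels differ by $k$, then $\eps^k\le w(Q')/w(Q)\le(1-2\eps)^k$.
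\item[(W2)] If $I'\times J'\subset I\times J$ are squares, then $w(I'\times J')/w(I\times J)\ge\mu(I')/\mu(I)$.
\item[(W3)] If $Q,Q'$ are intersecting squares of the same level, then $w(Q')\le\eps^{-2}w(Q)$.
\end{itemize}
The first two are immediate from the formula. For the third, note that adjacent intervals have labels $u\,i\,2\dots2$ and $u\,(i+1)\,0\dots0$ with a common prefix $u$. Since $p_0=p_2$, the products $w(Q)$ and $w(Q')$ differ in at most two factors, and every factor lies in $[\eps,1]$.

For $z,z'\in Q_0$ define
\[
d(z,z')=\inf_{\mathcal{C}}\sum_{R\in\mathcal{C}}w(R),
\]
where $\mathcal{C}$ ranges over the finite families of squares, of any levels, that cover some path from $z$ to $z'$. Clearly $d$ is symmetric, obeys the triangle inequality, and satisfies
\begin{equation}\label{eq:diam}
\diam_d Q\le w(Q)\qquad\text{for every square }Q.
\end{equation}
In particular $d(z,z)=0$. For each $z$, fix nested squares $Q_n(z)\ni z$ of levels $n=0,1,\dots$, and write $w_n(z)=w(Q_n(z))$.

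\begin{lemm}\label{lemm:dist}
There is a constant $C$ such that
\[
C^{-1}w_n(z)\le d(z,z')\le Cw_n(z)\qquad\text{whenever}\quad 3^{1-n}\le|z-z'|<3^{2-n}.
\]
\end{lemm}

\begin{proof}
Let $B$ be the closed disk with center $z$ and radius $|z-z'|$. Each square of level $n$ that meets $B$ is reached from $Q_n(z)$ in at most $10$ steps between intersecting squares of level $n$. By (W3), its weight is within a factor $C_0=\eps^{-20}$ of $w_n(z)$. There are at most $21^2$ such squares and they cover the segment $[z,z']$. This gives the upper bound.

For the lower bound, let $\mathcal{C}$ cover a path from $z$ to $z'$, and let $\gamma\subset B$ be the part of this path up to its first visit to $\partial B$. The projection of $\gamma$ to one of the axes has length at least $|z-z'|/\sqrt2>2\cdot3^{-n}$, so it contains an interval $I$ of level $n$. By symmetry, assume this is the first axis. Let $\mathcal{C}'$ consist of the squares in $\mathcal{C}$ that contain a point of $\gamma$ lying over the interior of $I$. Their projections cover $I$.

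If some $R\in\mathcal{C}'$ has level at most $n$, then $R$ contains a square of level $n$ that meets $B$, and so $w(R)\ge w_n(z)/C_0$ by (W1). Otherwise, each $R=I'\times J'\in\mathcal{C}'$ lies in a square of level $n$ of the form $I\times J$, and this square meets $B$. Then (W2) gives
\[
\sum_{R\in\mathcal{C}'}w(R)\ge\frac{w_n(z)}{C_0}\sum_{I'\times J'\in\mathcal{C}'}\frac{\mu(I')}{\mu(I)}\ge\frac{w_n(z)}{C_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qs}]
Lemma \ref{lemm:dist} assigns a level $n\ge1$ to each pair of distinct points. Since $\eps^n\le w_n(z)\le(1-2\eps)^n$, it shows that $d$ is a metric inducing the Euclidean topology. Take distinct points $z,z',z''$, let $n$ and $m$ be the levels of $(z,z')$ and $(z,z'')$, and put $t=|z-z'|/|z-z''|$. Then $3^{m-n}<3t$. Define $\kappa,\lambda>0$ by $3^{-\kappa}=1-2\eps$ and $3^{-\lambda}=\eps$. Using the upper bound in (W1) if $n\ge m$ and the lower bound if $n<m$, we get
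\[
\frac{d(z,z')}{d(z,z'')}\le C^2\,\frac{w_n(z)}{w_m(z)}\le C^2\max\{(3t)^\kappa,(3t)^\lambda\}.
\]
Thus the identity is quasisymmetric.

(1) Call a square of level $n$ \textit{light} if its weight is at most $10^{-n}=\eps^{n/3}$, and let $E$ be the set of points lying in infinitely many light squares. For a uniformly random $z\in Q_0$, the factors of $w_n(z)$ are independent, and each equals $\eps$ with probability $4/9>1/3$. By the strong law of large numbers, $z\in E$ almost surely. For every $N$, the light squares of level at least $N$ cover $E$, and by \eqref{eq:diam} their $d$-diameters have sum at most $\sum_{n\ge N}9^n10^{-n}$. Hence $\cH^1_d(E)=0$.

(2) An edge of a square $Q$ of level $n$ is covered by the $3^k$ subsquares of $Q$ of level $n+k$ that touch it. In one coordinate, the last $k$ digits of these subsquares are all $0$ or all $2$. As $\max\{p_i,\eps\}=p_i$, their weights have sum $w(Q)(p_0+p_1+p_2)^k=w(Q)$. Letting $k\to\infty$ shows that the edge has $\cH^1_d$-measure at most $w(Q)$. The grid $L$ is the union of these countably many edges.
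\end{proof}

\section{Constructing the function}\label{sec:function}

We first define the function on a compact set. Let $\tau(1)<\tau(2)<\cdots$ be positive integers, and call the remaining positive integers \textit{free}. Let $m(n)$ be the number of free integers in $[1,n]$, and assume that $m(n)\to\infty$. Fix a ternary expansion $x=\sum_n x_n3^{-n}$ of each $x\in[0,1]$, and define a Borel function $\varphi\colon[0,1]\to[0,1]$ by
\[
\varphi(x)=\sum_{k=1}^\infty x_{\tau(k)}3^{-k}.
\]
We use the mass distribution principle \cite[Lemma 1.2.8]{BP} in its triadic form: if $s>0$ and a Borel measure $\nu$ on $[0,1]$ satisfies $\nu(I)\le C3^{-sn}$ for all $n$ and all intervals $I$ of level $n$, then every Borel set of positive $\nu$-measure has positive $\cH^s$-measure.

\begin{lemm}\label{lemm:h}
There are $t\in[0,1)$, a compact set $K\subset[0,1]$ and a set $A\subset[0,1]$ of positive Lebesgue measure such that the function
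\[
h\colon K\to[0,1],\qquad h(x)=(\varphi(x)+t)\bmod1,
\]
is continuous, $\Gamma(h)\subset E$, and $\cH^s(h^{-1}(a))>0$ for all $a\in A$ and all $s>0$ for which $m(n)-sn$ is bounded below.
\end{lemm}

\begin{proof}
If $(x,t)$ is uniformly distributed in $Q_0$, then so is the point $(x,(\varphi(x)+t)\bmod1)$. By Fubini's theorem, we can fix $t\in[0,1)$ so that this point lies in $E$ for almost every $x$. Lusin's theorem gives a compact set $K$ of such $x$, with Lebesgue measure $|K|>0$, on which $h$ is continuous.

For $b\in[0,1]$, let $\nu_b$ be the law of the random number that has the digit $b_k$ in place $\tau(k)$ for every $k$, and independent uniform digits in the free places. Since $m(n)\to\infty$, this measure has no atoms, so numbers with two expansions can be ignored. Thus $\varphi=b$ holds $\nu_b$-almost everywhere, and $\nu_b(I)\le3^{-m(n)}$ for every interval $I$ of level $n$.

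If $b$ is itself chosen uniformly, then all digits of the random number are independent and uniform. Therefore $\int_0^1\nu_b(K)\,db=|K|>0$, and
\[
A=\{(b+t)\bmod1:\nu_b(K)>0\}
\]
has positive measure. For $a\in A$ and a corresponding $b$, we have $\nu_b(h^{-1}(a))=\nu_b(K)>0$. The mass distribution principle finishes the proof.
\end{proof}

It remains to fill in the gaps of $K$. The idea is that any graph can be approximated by a staircase in $L$, and that a staircase becomes a graph when its vertical steps are tilted slightly.

\begin{prop}\label{prop:ext}
Let $K\subset[0,1]$ be compact, let $h\colon K\to[0,1]$ be continuous, and let $Z\subset Q_0$ be a $G_\delta$ set containing $L$. Then $h$ has a continuous extension $f\colon[0,1]\to[0,1]$ with $\Gamma(f)\subset\Gamma(h)\cup Z$.
\end{prop}

\begin{proof}
The continuous extensions $[0,1]\to[0,1]$ of $h$ form a nonempty complete metric space $\mathcal{F}$ under the uniform distance. Since $\Gamma(h)$ is compact, $\Gamma(h)\cup Z$ is a $G_\delta$ set. By Baire's theorem, it suffices to show that $\{f\in\mathcal{F}:\Gamma(f)\subset U\}$ is open and dense whenever $U$ is open in $Q_0$ and contains $\Gamma(h)\cup L$. It is open because graphs of continuous functions are compact.

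To prove density, fix $f\in\mathcal{F}$ and $\delta>0$. The set of $x$ with $(x,f(x))\in U$ is a neighborhood of $K$. Choose $n$ so large that this set contains every interval of level $n$ that meets $K$, and that $f$ oscillates by less than $\delta$ on every interval of level $n$. On the interior of each interval of level $n$ that misses $K$, replace $f$ by a triadic rational constant in $[0,1]$ that is within $\delta$ of $f$ there. The resulting function $u$ extends $h$, and $\Gamma(u)\subset U$ because $L\subset U$. It is continuous except at finitely many triadic rationals $c\notin K$.

For each such $c$, the compact segment $\{c\}\times[0,1]$ lies in $L\subset U$. So $T_c\times[0,1]\subset U$ for some closed interval $T_c$ that is a neighborhood of $c$ in $[0,1]$. Take the intervals $T_c$ disjoint from each other and from $K$, and so short that $f$ oscillates by less than $\delta$ on each. On $T_c$, replace $u$ by the affine function with the same values at the endpoints. This produces a member of $\mathcal{F}$ within $2\delta$ of $f$ whose graph lies in $U$.
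\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We need two standard facts. The first is the slicing inequality \cite[Theorem 7.7]{Mat}: there is a constant $C$ such that, for $F\subset\mathbb{R}^2$ and $0\le s\le1$,
\begin{equation}\label{eq:slice}
\int^*\cH^s\bigl(F\cap(\mathbb{R}\times\{a\})\bigr)\,da\le C\,\cH^{s+1}(F),
\end{equation}
where $\int^*$ is the upper integral. The second is that, in any metric space, a set of Hausdorff dimension at most $1$ lies in a $G_\delta$ set of Hausdorff dimension at most $1$. Indeed, for each $j\ge1$ cover it by open sets $V_{ij}$ with $\sum_i(\diam V_{ij})^{1+1/j}<1/j$, and take $\bigcap_j\bigcup_iV_{ij}$.

Apply the second fact to $L$, once in the Euclidean metric and once in the metric $d$, as Theorem \ref{thm:qs}(2) permits. The two metrics have the same open sets. Intersecting the results, we obtain a $G_\delta$ set $Z$ with $L\subset Z\subset Q_0$ that has dimension at most $1$ in both metrics.

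\subsection{Proof of Theorem \ref{thm:main}}

Take $\tau(k)=k^2$. Let $h$ and $A$ be given by Lemma \ref{lemm:h}, and let $f$ be the extension of $h$ given by Proposition \ref{prop:ext}. Since $m(n)\ge n-\sqrt n$, we have $\cH^s(f^{-1}(a))>0$ for all $a\in A$ and all $s\in(0,1)$. This proves (ii), and (i) follows from \eqref{eq:slice}.

By Theorem \ref{thm:qs}, the identity map from $\Gamma(f)$ onto $Y=(\Gamma(f),d)$ is quasisymmetric. Since $\Gamma(f)\subset E\cup Z$, we have $\dim_HY\le1$. Since $Y$ is connected and has more than one point, $\dim_HY\ge1$. This proves (iii).\qed

\subsection{Proof of Theorem \ref{thm:D}}

Construct $f$ in the same way from $\tau(k)=\lceil k/(2-D)\rceil$, for which $m(n)=\lceil(D-1)n\rceil$. As before, (iii) holds, $\cH^{D-1}(f^{-1}(a))>0$ for all $a\in A$, and $\cH^D(\Gamma(f))>0$.

The digits $x_{\tau(1)},\dots,x_{\tau(n)}$, together with the digits of $x$ in the $m(n)$ free places up to $n$, determine a square of level $n$ containing $(x,\varphi(x))$. So $\Gamma(\varphi)$ is covered by $3^{n+m(n)}\le3^{Dn+1}$ squares of level $n$, and $\cH^D(\Gamma(\varphi))<\infty$. Now $\Gamma(f)$ is contained in the union of $Z$ and two vertical translates of $\Gamma(\varphi)$, so $\cH^D(\Gamma(f))<\infty$. By \eqref{eq:slice}, $\cH^{D-1}(f^{-1}(a))$ is finite for almost every $a\in A$.\qed

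\end{document}
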